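\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The $4\times4$ minors detect tropical planes]{The $4\times 4$ minors of a $d\times n$ matrix\\ detect tropical planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real $d\times n$ matrix has tropical rank at most $3$ if and only if its columns lie on a tropical plane, realizable or not. This extends to every $d$ the theorems of Chan, Jensen, and Rubei ($d=5$) and of Shitov ($d=6$). We determine all ranks for which the analogous statement holds. We then show that for $\min(d,n)\le 8$ the Fano plane is the only obstruction to lifting such a matrix to rank $3$, and that this fails for $9\times 9$ matrices. In particular, the $4\times4$ minors of an $8\times n$ matrix and one orbit of polynomials of degree $10$ form a tropical basis.
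\end{abstract}

\maketitle

\section{Introduction}

Over the tropical semiring $(\R,\min,+)$, the classical descriptions of the rank of a matrix are no longer equivalent. Following Develin, Santos, and Sturmfels \cite{DSS}, a matrix $A\in\R^{d\times n}$ has \emph{tropical rank} at most $r$ if its $(r+1)\times(r+1)$ minors vanish tropically. It has \emph{Kapranov rank} at most $r$ if its columns lie on the tropicalization of an $r$-dimensional linear space over a field of power series with complex coefficients. Between these two conditions lies a third, in which we allow any tropical linear space, that is, any valuated matroid \cite{DW,Speyer}:
\begin{equation}\label{eq:chain}
\begin{aligned}
&A\text{ has Kapranov rank}\le r\\
\Longrightarrow\quad&\text{its columns lie on a tropical linear space of rank }r\\
\Longrightarrow\quad&A\text{ has tropical rank}\le r.
\end{aligned}
\end{equation}

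The minors form a tropical basis exactly when both implications can be reversed. Chan, Jensen, and Rubei \cite{CJR} proved this for $r=3$ and $d=5$. Shitov extended their theorem to $d=6$ and, building also on \cite{DSS}, obtained the full list.

\begin{theorem}[Shitov \cite{Shitov}]\label{thm:shitov}
Let $1\le r<\min(d,n)$. The $(r+1)\times(r+1)$ minors of a $d\times n$ matrix form a tropical basis if and only if $r\le2$, or $r=\min(d,n)-1$, or $r=3$ and $\min(d,n)\le6$.
\end{theorem}

For $r=3$ the first failure is the $7\times7$ incidence matrix of the Fano plane \cite{DSS}, and larger matrices of tropical rank $3$ have arbitrarily high Kapranov rank \cite{KR}. The Fano matrix, however, is only a counterexample to the converse of the first implication in \eqref{eq:chain}. So Theorem~\ref{thm:shitov} leaves open what the minors do cut out.

\begin{question}
For which $d,n,r$ can the second implication in \eqref{eq:chain} be reversed? When the $4\times4$ minors are not a tropical basis, what has to be added to them?
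\end{question}

We answer the first question completely, and the second for $\min(d,n)\le8$. Section~\ref{sec:def} fixes notation. In Section~\ref{sec:dxn} we prove the main result, in which the size of the matrix is unrestricted.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $n\ge1$. A matrix $A\in\R^{d\times n}$ has tropical rank at most $3$ if and only if its columns lie on a tropical plane in $\TP^{d-1}$.
\end{theorem}

All tropical planes are realizable for $d\le6$ \cite{SS}. Hence the case $d=5$ of Theorem~\ref{thm:main} is the main theorem of \cite{CJR}, and the case $d=6$ is Shitov's extension of it. The theorem is also best possible with respect to the rank.

\begin{corollary}\label{cor:range}
Let $1\le r<\min(d,n)$. The columns of every $d\times n$ matrix of tropical rank at most $r$ lie on a tropical linear space of rank $r$ if and only if $r\le3$ or $r=\min(d,n)-1$.
\end{corollary}

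In Section~\ref{sec:8xn} we return to Kapranov rank. Call a real $7\times7$ matrix a \emph{Fano matrix} if, after constants are added to its rows and columns, it is nonnegative and its positive entries mark exactly the incidences between the points and the lines of a Fano plane.

\begin{theorem}\label{thm:eight}
Let $\min(d,n)\le8$. A matrix $A\in\R^{d\times n}$ has Kapranov rank at most $3$ if and only if it has tropical rank at most $3$ and no Fano submatrix. This criterion fails whenever $d,n\ge9$.
\end{theorem}

\begin{corollary}\label{cor:basis}
Let $\min(d,n)\in\{7,8\}$. The ideal of $4\times4$ minors of a $d\times n$ matrix has a tropical basis consisting of the minors and of the degree $10$ polynomial $\Phi$ in \eqref{eq:phi}, taken for all ordered choices of seven rows and seven columns.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no computer calculations. We regard the integer points in the tropical span of the columns as a graded lattice which looks locally like a partial projective plane. We add the missing lines, and then obtain a valuated matroid as the Legendre transform of the grading. Theorem~\ref{thm:eight} relies in addition on the published computations of the spaces of tropical planes in $\TP^6$ and $\TP^7$ \cite{HJJS,HJS,HaJS,BBRS}, which we state as Theorem~\ref{thm:comp}.

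Several ideas are borrowed. Hirai \cite{Hirai} described valuated matroids through the lattices of integer points of their tropical linear spaces; see also Early and Lam \cite{EL} on recovering Pl\"ucker vectors from bounded complexes. The addition of lines imitates Hall's free completion of a partial plane \cite{Hall}. The Legendre duality is Murota's \cite{Murota}. Reading off bounds on tropical rank from zero patterns is a device found in \cite{DSS,KR,Shitov}.

We do not obtain a tropical basis for $d,n\ge9$, and we close with the first case that remains.

\begin{question}
Which $9\times n$ matrices of tropical rank $3$ have Kapranov rank $3$?
\end{question}

\section{Definitions and notation}\label{sec:def}

Let $K$ be the field of series in $t$ with complex coefficients and well-ordered sets of real exponents. Let $\val$ be its valuation and $\OO$ its valuation ring. A \emph{lift} of a real vector or matrix is one over $K$ with the given entrywise valuations. The \emph{Kapranov rank} of $A$ is the least rank of a lift. A square matrix is \emph{tropically nonsingular} if a unique permutation $\pi$ minimizes $\sum_i a_{i\pi(i)}$. The \emph{tropical rank} of $A$ is the largest size of a tropically nonsingular submatrix.

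The matrices of Kapranov rank at most $r$ form the tropical variety of the ideal of $(r+1)\times(r+1)$ minors. Those of tropical rank at most $r$ form the intersection of the tropical hypersurfaces of these minors. Both sets are finite unions of closed rational polyhedral cones. A finite generating set of an ideal is a \emph{tropical basis} if its tropical hypersurfaces intersect in the tropical variety.

For $S\subseteq[d]$ we write $e_S=\sum_{i\in S}e_i$ and $x_S=\sum_{i\in S}x_i$. We put $\one=e_{[d]}$ and $\TP^{d-1}=\R^d/\R\one$. Inequalities, minima, and maxima of vectors are taken coordinatewise, and $x<y$ means $x\le y$ and $x\ne y$. ``Attained twice'' means attained at least twice.

\begin{definition}
The \emph{Dressian} $\Dr(r,d)$ is the set of real vectors $p=(p_B)$, indexed by the $r$-subsets of $[d]$, such that
\[
\min(p_{Sij}+p_{Skl},\ p_{Sik}+p_{Sjl},\ p_{Sil}+p_{Sjk})
\]
is attained twice for every $(r-2)$-set $S$ and all distinct $i,j,k,l\notin S$. The \emph{tropical linear space} $L_p$, of \emph{rank} $r$, consists of those $x\in\R^d$ for which
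\[
\min_{i\in C}\,(p_{C\setminus i}+x_i)
\]
is attained twice for every $(r+1)$-set $C$. For $r=3$ it is a \emph{tropical plane}. We call $p$ \emph{realizable} if it lists the valuations of the maximal minors of an $r\times d$ matrix over $K$. The realizable vectors form the \emph{tropical Grassmannian} $\Gr(r,d)$.
\end{definition}

We use the following facts from \cite{SS}. The set $\Gr(r,d)$ is closed and is invariant under $p_B\mapsto p_B+x_B$. If a matrix realizes $p$, then $L_p$ is the set of vectors with a lift in its row space. Finally, $\Gr(2,d)=\Dr(2,d)$, and dually $\Gr(r,r+2)=\Dr(r,r+2)$.

It follows that, for $r\le d$, the matrix $A$ has Kapranov rank at most $r$ if and only if its columns lie on $L_p$ for some $p\in\Gr(r,d)$. For the ``only if'' part, factor a lift as $UV$ with $U\in K^{d\times r}$, and perturb $U$ by terms of high order so that no maximal minor vanishes. This gives the first implication in \eqref{eq:chain}. The second holds because $\Gr(r,r+1)=\R^{r+1}$: if the columns lie on $L_p$, then any $r+1$ rows form a matrix of Kapranov rank, and hence tropical rank, at most $r$.

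\begin{definition}
Fix a Fano matroid on a set $F$ of seven elements. Its \emph{Fano cone} consists of the vectors $(x_B+w_B)_{B\subseteq F,\,|B|=3}$, where $x\in\R^F$ and $w$ is nonnegative and supported on the seven lines. In the relative interior, $w$ is positive on all seven lines. We say that $p\in\Dr(3,d)$ \emph{contains a Fano plane} if its restriction to some seven elements lies in the relative interior of a Fano cone.
\end{definition}

A function $G:\Z^d\to\Z$ is \emph{submodular} if $G(x)+G(y)\ge G(\min(x,y))+G(\max(x,y))$. By telescoping, it suffices to check that
\begin{equation}\label{eq:submod}
G(y+e_i)+G(y+e_j)\ge G(y)+G(y+e_i+e_j)\qquad(i\ne j).
\end{equation}
We need the conjugacy between L-convex and M-convex functions, and the optimality criterion for L-convex functions, in the following form.

\begin{theorem}[{\cite[Theorems 8.12 and 7.14]{Murota}}]\label{thm:murota}
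Let $G:\Z^d\to\Z$ be submodular with $G(y+\one)=G(y)+3$ for all $y$. For $b\in\Z^d$ put
$q(b)=\sup_{y\in\Z^d}(\langle b,y\rangle-G(y))$.
\begin{enumerate}
\item[(a)] We have $G(y)=\sup_{b\in\Z^d}(\langle b,y\rangle-q(b))$.
\item[(b)] If $q(b)$ and $q(b')$ are finite and $b_i>b'_i$, there is $j$ with $b_j<b'_j$ and
\[
q(b)+q(b')\ge q(b-e_i+e_j)+q(b'+e_i-e_j).
\]
\item[(c)] If $\langle b,\one\rangle=3$ and $\langle b,y\rangle-G(y)<q(b)$, there is $S\subseteq[d]$ with $b_S>G(y+e_S)-G(y)$.
\end{enumerate}
\end{theorem}

\section{The $d\times n$ case}\label{sec:dxn}

In this section we prove Theorem~\ref{thm:main}. We keep track of Fano planes along the way, for use in Section~\ref{sec:8xn}.

\begin{definition}
A \emph{module} is a nonempty set $P\subseteq\Z^d$ which is closed under $\min$ and under adding $\pm\one$, and is finite modulo $\Z\one$. A \emph{flat at} $x\in P$ is a set $S\subseteq[d]$ with $x+e_S\in P$. It is \emph{nontrivial} if $S\ne\emptyset,[d]$.

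The module is \emph{thin} if there is no chain of three nontrivial flats at any point; that is, $P$ contains no chain $x<x'<x''<x'''<x+\one$. It \emph{contains a Fano plane} if at some point there are fourteen nontrivial flats whose inclusions are those of the points and lines of the Fano plane.
\end{definition}

The flats at a given point are closed under intersection. Hence a minimal nonempty flat is contained in every flat that it meets.

\begin{definition}
A \emph{grading} of $P$ is a strictly increasing function $g:P\to\Z$ with $g(x+\one)=g(x)+3$. The \emph{rank} of a flat $S$ at $x$ is $\rk_x(S)=g(x+e_S)-g(x)$. The grading is \emph{complete} if, at every point, any two flats of rank one lie in a common nontrivial flat.
\end{definition}

Nontrivial flats have rank one or two, and those of rank one are minimal nonempty flats. Completeness is thus the axiom that two points lie on a line. It is all that is needed to produce a tropical plane.

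\begin{proposition}\label{prop:plane}
Let $g$ be a complete grading of a module $P$, and put
\[
p_B=\max_{x\in P}\,\bigl(x_B-g(x)\bigr)\qquad(B\subseteq[d],\ |B|=3).
\]
Then $p\in\Dr(3,d)$ and $P\subseteq L_p$. If $p$ contains a Fano plane, so does $P$.
\end{proposition}

For an integer matrix $A$ with columns $a_1,\dots,a_n$, let
\[
P_A=\{\textstyle\min_j(a_j+c_j\one):c\in\Z^n\}.
\]
Differences of coordinates are bounded on $P_A$, so it is a module. It contains the columns of $A$.

\begin{example}
Let the columns of $A$ be the vectors $e_L$, where $L$ runs through the lines of the Fano plane. Modulo $\one$, the module $P_A$ consists of $0$, the $e_i$, and the $e_L$. Giving these the degrees $0$, $1$, and $2$ defines a complete grading. The resulting $p$ equals $1$ on the seven lines and $0$ elsewhere.
\end{example}

The next three lemmas lead from a matrix to a complete grading. Their proofs, and that of the proposition, come at the end of the section.

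\begin{lemma}\label{lem:thin}
If $A$ is an integer matrix of tropical rank at most $3$, then $P_A$ is thin. If moreover $P_A$ contains a Fano plane, then $A$ has a Fano submatrix.
\end{lemma}

\begin{lemma}\label{lem:grading}
Every thin module has a grading in which two complementary flats at the same point never both have rank one.
\end{lemma}

\begin{lemma}\label{lem:complete}
Every thin module $P$ lies in a module $\widehat P$ with a complete grading, such that $\widehat P$ contains a Fano plane only if $P$ does.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is part of \eqref{eq:chain}. Conversely, let $A$ have tropical rank at most $3$. If $A$ is integral, then Lemmas~\ref{lem:thin} and~\ref{lem:complete} and Proposition~\ref{prop:plane} give a tropical plane containing $P_A$, and hence the columns of $A$.

The pairs $(A,p)$ with $p\in\Dr(3,d)$ and all columns of $A$ in $L_p$ form a finite union of closed polyhedral cones. So the set of matrices whose columns lie on a tropical plane, being its projection, is closed and invariant under positive dilation. Rational matrices are dense among those of tropical rank at most $3$, and the general case follows.
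\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The ``if'' part follows from Theorems~\ref{thm:shitov} and~\ref{thm:main}. Let $4\le r\le\min(d,n)-2$. By Theorem~\ref{thm:shitov}, some $(r+2)\times(r+2)$ matrix $A_0$ has tropical rank at most $r$ and Kapranov rank greater than $r$. Repeating rows and columns gives a $d\times n$ matrix of the same tropical rank. Suppose its columns lie on $L_p$ with $p\in\Dr(r,d)$. Then the columns of $A_0$ lie on $L_{p'}$, where $p'$ is the restriction of $p$ to the rows of $A_0$. But $p'\in\Dr(r,r+2)$ is realizable, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Fix $x\in P_A$. After adding integers to the rows and columns of $A$, we may assume that $x=0$ and that every column has minimum $0$. Put $S_j=\{i:a_{ij}>0\}\ne[d]$. This is a flat at $0$, since $e_{S_j}=\min(a_j,\one)$. If $e_S=\min_j(a_j+c_j\one)$, then all $c_j$ are nonnegative and $S=\bigcap_{c_j=0}S_j$. So every flat at $0$ is an intersection of sets $S_j$.

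Suppose that $\emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_4=[d]$ are flats. For $k=1,\dots,4$ choose $i_k\in T_k\setminus T_{k-1}$, and then $j_k$ with $T_{k-1}\subseteq S_{j_k}$ and $i_k\notin S_{j_k}$. The $4\times4$ matrix $(a_{i_kj_l})$ is nonnegative, zero on the diagonal, and positive above it. It is therefore tropically nonsingular, which is impossible. Thus $P_A$ is thin.

Now suppose there is a Fano plane at $0$. By thinness its seven lines are maximal nontrivial flats, so each of them equals some $S_j$. Its seven points are minimal nonempty flats. Choose an index $i$ in each point; then $a_{ij}>0$ exactly when that point is contained in $S_j$. These rows and columns form a Fano submatrix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grading}]
A \emph{step} is a pair $(x,y)$ in $P$ with $x\le y\le x+\one$. We give each step a weight. Put $\rho(x,x)=0$ and $\rho(x,x+\one)=3$. For $x<y<x+\one$ put
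\[
\rho(x,y)=\begin{cases}
2&\text{if $x<z<y$ for some $z\in P$,}\\
1&\text{if $y<z<x+\one$ for some $z\in P$,}\\
1+y_1-x_1&\text{otherwise.}
\end{cases}
\]
The first two cases exclude each other because $P$ is thin. We claim that
\begin{equation}\label{eq:cocycle}
\rho(x,y)+\rho(y,z)=\rho(x,z)\qquad\text{whenever }x\le y\le z\le x+\one.
\end{equation}
We may assume $x<y<z$. If $z=x+\one$, then in the three cases above $\rho(y,z)$ equals $1$, $2$, and $2+x_1-y_1$, so the sum is $3$. If $z<x+\one$, the chain $x<y<z<x+\one<y+\one$ shows that $\rho(x,y)=\rho(y,z)=1$ and $\rho(x,z)=2$. This proves \eqref{eq:cocycle}.

Any $x\le z$ in $P$ are joined by a sequence of steps, for instance through the points $\min(z,x+k\one)$. We show by induction on $\sum_i(z_i-x_i)$ that its total weight $W(x,z)$ does not depend on the sequence. Let $x<z$ and $w=\min(z,x+\one)$. Consider a sequence whose first nonconstant step is $(x,y)$. Then $y\le w$ and $(y,w)$ is a step. By induction, the rest of the sequence has weight $\rho(y,w)+W(w,z)$. By \eqref{eq:cocycle} the total is $\rho(x,w)+W(w,z)$, which depends only on $x$ and $z$.

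Fix $o\in P$ and put $g(x)=W(o-k\one,x)-3k$ for large $k$. This is independent of $k$, and $g(z)-g(x)=W(x,z)$ for $x\le z$. Hence $g$ is a grading, with $\rk_x(S)=\rho(x,x+e_S)$.

Suppose $S$ and $[d]\setminus S$ are both flats of rank one at $x$. They are minimal, so they are the only nontrivial flats at $x$. The third case in the definition of $\rho$ then applies to both, and the one containing the index $1$ has rank two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Grade $P$ as in Lemma~\ref{lem:grading}. If the grading is not complete, there are disjoint flats $S,T$ of rank one at some $x$ which lie in no common nontrivial flat. By the choice of grading, $S\cup T\ne[d]$. Hence
\[
y=x+e_{S\cup T}=\max(x+e_S,x+e_T)
\]
is not in $P$. We show that $P'=P\cup(y+\Z\one)$ is a thin module, and that it contains a Fano plane only if $P$ does. The key observation is this:
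\begin{equation}\label{eq:key}
\text{if $z\in P$, then $z\ge x+\one$, or $z\le x$ on $S$, or $z\le x$ on $T$.}
\end{equation}
Indeed, suppose $m=\min_i(z_i-x_i)\le0$, and let $U=\{i:z_i-x_i>m\}\ne[d]$. Then $x+e_U=\min(z-m\one,x+\one)$, so $U$ is a flat at $x$. It cannot contain both $S$ and $T$, so it is disjoint from one of them. This proves \eqref{eq:key}.

By \eqref{eq:key}, for $z\in P$ the vector $\min(y,z)$ equals $y$, $\min(x+e_T,z)$, or $\min(x+e_S,z)$. So $P'$ is a module.

Next let $z\in P'$ satisfy $y-\one<z<y$; then $z\in P$. Applying \eqref{eq:key} to $z+\one$ gives $z\ge x$. Applying it to $z$ gives $z\le x+e_T$ or $z\le x+e_S$. Since $S$ and $T$ are minimal,
\begin{equation}\label{eq:three}
z\in\{x,\ x+e_S,\ x+e_T\}.
\end{equation}
A chain violating thinness in $P'$ must involve a translate of $y$. Extending it periodically, we would get a chain of three elements strictly between $y-\one$ and $y$. This contradicts \eqref{eq:three}, so $P'$ is thin.

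Call two classes in $P'/\Z\one$ \emph{neighbors} if they have representatives with $z<z'<z+\one$. This relation is symmetric, and by \eqref{eq:three} the class of $y$ has only three neighbors. Given a Fano plane at $z$, the point $z$ and the fourteen corresponding points $z+e_U$ lie in distinct classes, each with at least four neighbors. So none of them is a translate of $y$, and the Fano plane lies in $P$.

Now replace $P$ by $P'$, choose a new grading by Lemma~\ref{lem:grading}, and repeat. If $|z_i-z_j|\le N$ for all $z\in P$ and all $i,j$, the same holds for $y$, which is a maximum of two such vectors. Only finitely many classes modulo $\one$ obey these bounds. So the process stops, and it stops at a complete grading.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
For $y\in\Z^d$ let $\overline y$ be the least element of $P$ with $\overline y\ge y$, and put $G(y)=g(\overline y)$. Then $G$ is nondecreasing and $G(y+\one)=G(y)+3$.

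\emph{Step 1: $p$ lies in the Dressian.} Fix $y$ and $i\ne j$, and let $x=\overline y$. Then $\overline{y+e_i}=x+e_S$ and $\overline{y+e_j}=x+e_T$ for flats $S,T$ at $x$. There is a flat $U\supseteq S\cup T$ with $\rk_x(U)\le\rk_x(S)+\rk_x(T)$: if one of $S,T$ is empty, take the other; if both have rank one, use completeness; otherwise take $[d]$. Since $x+e_U\ge y+e_i+e_j$, we obtain \eqref{eq:submod}. So Theorem~\ref{thm:murota} applies to $G$.

Testing on multiples of $\one$ and of $-e_i$ shows that $q(b)=\infty$ unless $b\ge0$ and $\langle b,\one\rangle=3$. For such $b$, replacing $y$ by $\overline y$ shows that
\[
q(b)=\max_{x\in P}\,(\langle b,x\rangle-g(x)),
\]
which is finite. In particular $p_B=q(e_B)$. Part (b), applied to the indicator vectors of $\{h,i,j\}$ and $\{h,k,l\}$, gives
\[
p_{hij}+p_{hkl}\ge\min(p_{hik}+p_{hjl},\ p_{hil}+p_{hjk})
\]
for all distinct $h,i,j,k,l$. Hence $p\in\Dr(3,d)$.

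\emph{Step 2: $P\subseteq L_p$.} Let $x\in P$. Translating $P$ translates $L_p$, and adding a constant to $g$ leaves $L_p$ unchanged. So we may assume $x=0$ and $g(0)=0$, which gives $q\ge0$. Suppose that for some $4$-set $C$ and some $i\in C$ we have $p_{C\setminus i}<p_{C\setminus j}$ for all $j\in C\setminus i$. Let $q(b)$ be finite with $b_i\ge1$. Part (b) with $b'=e_{C\setminus i}$ gives $j\in C\setminus i$ such that
\[
q(b)\ge q(b-e_i+e_j)+p_{C\setminus j}-p_{C\setminus i}\ge q(b-e_i+e_j)+1 .
\]
By induction on $b_i$ we get $q(b)\ge b_i$ for all $b$, so $G(e_i)\le0$ by part (a). But $\overline{e_i}>0$ and $g$ is strictly increasing, a contradiction. Thus $0\in L_p$.

\emph{Step 3: Fano planes.} Suppose that $p_B=x_B+w_B$ on the triples of a $7$-set $F$, where $w$ is zero on the bases and positive on the lines of a Fano matroid. Any two points $i,j\in F$ are missed by some line, so $x_i-x_j$ is a difference of two coordinates of $p$ and is an integer. After translating $P$ and adding a constant to $g$, we may therefore assume that $p=w$ on $F$.

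We claim that $q(b)\ge0$ for all $b\ge0$ supported on $F$ with $\langle b,\one\rangle=3$. This is clear if $b$ is a $0/1$ vector. If $b_i\ge2$, choose a Fano basis $B$ not containing $i$. Part (b) gives $j\in B$ with $b_j=0$ and
\[
q(b)=q(b)+p_B\ge q(b-e_i+e_j)+p_{B\cup i\setminus j}\ge q(b-e_i+e_j).
\]
The support has grown, so the claim follows by induction.

Let $y$ be zero on $F$ and very negative elsewhere, and put $z=\overline y$. By part (a) and the claim, $g(z)=G(y)=0$. For a Fano basis $B$ we have $0=p_B\ge z_B$, and $z\ge0$ on $F$; hence $z$ vanishes on $F$. Evaluating at $z+e_S$ instead gives
\begin{equation}\label{eq:indep}
|B\cap S|\le\rk_z(S)\qquad\text{for all Fano bases $B$ and flats $S$ at $z$.}
\end{equation}
For a line $L$ we have $z_L-G(z)=0<p_L$. Part (c) gives a set $S$ with $|L\cap S|>G(z+e_S)$. Writing $\overline{z+e_S}=z+e_{S_L}$, we get a flat $S_L$ with $|L\cap S_L|>\rk_z(S_L)$. Any two points lie in a basis, so \eqref{eq:indep} forces $\rk_z(S_L)=2$ and $S_L\cap F=L$. For $i\in F$, the flat $T_i=\bigcap_{L\ni i}S_L$ meets $F$ in $\{i\}$. The flats $T_i$ and $S_L$ form a Fano plane at $z$.
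\end{proof}

\section{The $8\times n$ case}\label{sec:8xn}

To prove Theorem~\ref{thm:eight}, we need to know when the plane constructed in Section~\ref{sec:dxn} is realizable. Each $p\in\Dr(3,d)$ induces a subdivision of the hypersimplex into matroid polytopes. The bases of such a cell are the triples minimizing $p_B-x_B$ for some $x\in\R^d$. Grouping vectors by their subdivisions makes $\Dr(3,d)$ a fan, and passing to a face of a cone coarsens the subdivision. We quote the following computational results.

\begin{theorem}\label{thm:comp}\leavevmode
\begin{enumerate}
\item[(a)] $\Gr(3,d)=\Dr(3,d)$ for $d\le6$.
\item[(b)] $\Dr(3,7)\setminus\Gr(3,7)$ is the union of the relative interiors of the Fano cones. The boundaries of these cones lie in $\Gr(3,7)$.
\item[(c)] If a maximal cone of $\Dr(3,8)$ is not contained in $\Gr(3,8)$, then some cell of its subdivision is the polytope of a loopless extension of the Fano matroid.
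\end{enumerate}
\end{theorem}

Part (a) is in \cite[Section 5]{SS}, and part (b) is in \cite[Theorem 2.2 and Section 3]{HJJS}. The fan $\Dr(3,8)$ was computed in \cite{HJS}. By \cite[Theorem 4.5 and Remark 4.6]{BBRS}, $\Gr(3,8)$ is a subfan of it, and the only maximal cones it omits are those of top dimension. These have a Fano extension as a cell by \cite[Proposition 5.5]{HaJS}, which gives (c).

Part (c) concerns maximal cones only, whereas our planes need not be generic. We need the following statement about all vectors.

\begin{proposition}\label{prop:real}
Let $d\le8$. If $p\in\Dr(3,d)$ contains no Fano plane, then it is realizable.
\end{proposition}

It rests on the next lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:double}
Let $M$ be the Fano matroid with an element $u'$ added parallel to a point $u$. Suppose that $p\in\Dr(3,8)$ is nonnegative, vanishes on the bases of $M$, and contains no Fano plane. Then $p$ is realizable.
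\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
By Theorem~\ref{thm:comp}, we may assume that $d=8$ and that $p$ lies in a cone as in (c). Then some cell of the subdivision of $p$ contains the polytope of a loopless extension $M'$ of the Fano matroid. After subtracting a vector $(x_B)$, we may assume that $p$ is nonnegative and vanishes on the bases of $M'$. The new element $u'$ of $M'$ lies on no Fano line, lies on exactly one, or is parallel to a point. In each case there is a point $u$ lying on all Fano lines through $u'$. Every basis of the corresponding matroid $M$ is then a basis of $M'$, and Lemma~\ref{lem:double} applies.
\end{proof}

Next we define the polynomial that excludes Fano matrices. Label the rows and the columns of a $7\times7$ matrix of variables by the nonzero vectors of $\mathbb F_2^3$. Write $1,2,3$ for the unit vectors, $*$ for their sum, and $k'=*+k$. Call $x_{ab}$ \emph{incident} if $a\cdot b=0$. For each cyclic shift $(i,j,k)$ of $(1,2,3)$, let $f_k$ be the minor with rows $(i,j,k',k)$ and columns $(i,j,*,k)$, and let $f'_k$ be the minor with rows $(*,k',k,i)$ and columns $(i,j,k,k')$. Put
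\[
h_k=-\frac{x_{*i}\,f_k}{x_{11}x_{22}x_{33}\,x_{k'i}}-\frac{x_{j*}\,f'_k}{x_{jj}x_{kk}\,x_{ik'}x_{k'i}},
\qquad
\mu=x_{11}x_{22}x_{33}\prod_{(i,j,k)}x_{ik'}x_{k'i},
\]
where the product runs over the three cyclic shifts, and
\begin{equation}\label{eq:phi}
\Phi=\mu\,(h_1+h_2-h_3).
\end{equation}
This is a combination of six minors with monomial coefficients, of degree $10$.

\begin{lemma}\label{lem:phi}
No Fano matrix, labeled as above, lies on the tropical hypersurface of $\Phi$.
\end{lemma}

\begin{proof}
Setting the incident variables to zero gives
\begin{align*}
f_k&\mapsto-x_{kk}(x_{ii}x_{j*}x_{k'j}+x_{jj}x_{i*}x_{k'i}),\\
f'_k&\mapsto x_{ik'}x_{kk}(x_{*i}x_{k'j}-x_{*j}x_{k'i}).
\end{align*}
With $m_i=x_{*i}x_{i*}/x_{ii}$ we get $h_k\mapsto m_i+m_j$, and so $\Phi\mapsto2\mu m_3$. Each $h_k$ has degree one in row $*$ and in column $*$, and degree zero in the other rows and columns. Hence adding constants to the rows and columns of a weight matrix does not change the initial form of $\Phi$. We may thus assume that the incident variables have positive weight and the others have weight zero. The initial form is then the monomial $2\mu m_3$.
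\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight} and Corollary~\ref{cor:basis}]
A matrix of Kapranov rank at most $3$ lies on the hypersurfaces of the minors and of all copies of $\Phi$. By Lemma~\ref{lem:phi}, a matrix on all of these hypersurfaces belongs to the set $Z$ of matrices with tropical rank at most $3$ and no Fano submatrix. For $\min(d,n)\le8$, both results follow once we show that every $A\in Z$ has Kapranov rank at most $3$.

The Fano plane is self-dual, so we may transpose and assume $4\le d\le8$; smaller $d$ are trivial. By Fourier--Motzkin elimination, $Z$ is defined by a Boolean combination of homogeneous rational linear inequalities. Its rational points are therefore dense in it. The set of matrices of Kapranov rank at most $3$ is closed and invariant under positive dilation, so we may assume that $A$ is integral. By Lemmas~\ref{lem:thin} and~\ref{lem:complete} and Proposition~\ref{prop:plane}, its columns lie on $L_p$ for some $p\in\Dr(3,d)$ containing no Fano plane. This $p$ is realizable by Proposition~\ref{prop:real}.

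It remains to give a counterexample for $d,n\ge9$. Take the $9\times9$ incidence matrix of the Pappus configuration, with $1$ for an incidence and $0$ otherwise. Let $A$ be obtained by changing one $1$ to $0$ in the column of the line that concludes Pappus's theorem. Then $A$ is a submatrix of the cocircuit matrix of the non-Pappus matroid, so it has tropical rank at most $3$ \cite[Section 7]{DSS}. A lift of rank at most $3$ would reduce to a complex matrix of rank at most $3$ that vanishes exactly where $A$ equals $1$. Factoring this matrix would give nine distinct points and nine distinct lines in $\mathbb P^2(\C)$ violating Pappus's theorem.

Finally, suppose $A$ has a Fano submatrix. In the normalized form of a Fano matrix, the difference of two rows has a positive, a negative, and a zero entry. Differences of rows of $A$ have entries in $\{-1,0,1\}$, so the normalization adds the same constant to all seven rows. The same holds for the columns. The submatrix is therefore the Fano incidence matrix itself. This is impossible, because the Pappus incidence graph is connected and cubic, and so has no proper cubic subgraph. Repeating rows and columns creates no Fano submatrix and gives examples of all larger sizes.
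\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
The three Fano lines through $u$ divide the six elements other than $u,u'$ into three \emph{pairs}. The letters $a,c,y,z$, primed or not, denote elements among these six. Two of them are \emph{separated} if they lie in different pairs. For an element $y$ and a pair $D$, put
\[
\sigma_y=p_{uu'y},\qquad s=\min_y\sigma_y,\qquad\alpha_D=p_{D\cup u},\qquad\alpha'_D=p_{D\cup u'}.
\]
Exchanging $u$ and $u'$ if necessary, we may assume that at most one pair satisfies $\alpha'_D>\alpha_D$. If there is one, call it $D^*$. Besides the nonnegativity of $p$ and its vanishing on the bases of $M$, we use only the following three facts.
\begin{enumerate}
\item[(R1)] For $y\in D$, the minimum of $\sigma_y,\alpha_D,\alpha'_D$ is attained twice.
\item[(R2)] For distinct $y,z,z'$, the minimum of $\sigma_y+p_{uzz'}$, $\sigma_z+p_{uyz'}$, and $\sigma_{z'}+p_{uyz}$ is attained twice.
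\item[(R3)] The restriction of $p$ to the elements other than $u'$ lies on the boundary of a Fano cone.
\end{enumerate}
Here (R1) is the Pl\"ucker relation with common index $y$ on $u,u',y',z$, where $D=\{y,y'\}$ and $z\notin D$, and (R2) is the relation with common index $u$. If two separated elements had $\sigma>s$, then (R2) would give $\sigma>s$ on the third pair, and then everywhere. So the elements with $\sigma_y>s$ lie in a single pair.

Call $D$ \emph{critical} if $\sigma_y=\alpha_D$ for both $y\in D$. By (R1), the pair $D^*$ is critical, and $\alpha'_D=\alpha_D$ for the other critical pairs. If $D$ is not critical, (R1) determines $\alpha'_D$ from $\sigma$ and $\alpha_D$.

By (R3) and Theorem~\ref{thm:comp}(b), there are vectors $v_u$ and $v_y$ in $K^3$ realizing $p$ away from $u'$. Write $[ijk]=\det(v_i,v_j,v_k)$. Taking a Fano basis as the standard basis, we may assume that all the vectors lie in $\OO^3$. They reduce to seven distinct points $\bar v_i\in\mathbb P^2(\C)$. Let $\ell_D$ be the line through the two points of a pair $D$; it contains none of the other four points $\bar v_y$.

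The linear forms $\nu$ with $\nu(v_u)=0$ give a two-dimensional space of vectors $(\nu(v_y))_y$, with Pl\"ucker coordinates $[uyz]$. By (R2), the vector $(\sigma_y-s)_y$ has a lift in this space. The corresponding form is integral, so it equals $\det(v_u,w,\cdot)$ for some $w\in\OO^3$. Put
\[
v_{u'}=\lambda v_u+t^sw,\qquad\lambda\in\OO .
\]
Then $\val[uu'y]=\sigma_y$ for all $y$. It remains to arrange that
\begin{enumerate}
\item[(i)] $[u'yz]$ is a unit for all separated $y,z$, and
\item[(ii)] $\val[u'yy']=\alpha'_D$ for every critical pair $D=\{y,y'\}$.
\end{enumerate}
Indeed, given (i), the valuations of the minors also satisfy (R1), which takes care of the noncritical pairs. For a critical pair $D=\{y,y'\}$ and $z\notin D$, consider the identity
\[
[yuw][yy'z]-[yuy'][ywz]+[yuz][ywy']=0,
\]
where the index $w$ stands for the vector $w$. It shows that $t^s[wyy']$ has valuation at least $\alpha_D$, with equality if $s>0$. Hence
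\[
[u'yy']=(\lambda-\lambda_D)[uyy'],
\]
where $\lambda_D\in\OO$, and $\lambda_D$ is a unit if $s>0$.

\emph{Case 1: there is no pair $D^*$.} A generic $\lambda\in\C$ satisfies (i) and (ii).

In the remaining cases put $\delta=\alpha'_{D^*}-\alpha_{D^*}>0$.

\emph{Case 2: $\sigma$ vanishes outside $D^*=\{y,y'\}$.} By (R1), $\alpha'_D=0$ for the other two pairs. Here we define $v_{u'}$ directly, as $\gamma v_y+v_{y'}+t^\delta v_u$ with $\gamma\in\C$ generic. The minors $[uu'y]$ and $[uu'y']$ have valuation $\alpha_{D^*}=\sigma_y=\sigma_{y'}$, and $[u'yy']$ has valuation $\alpha'_{D^*}$. All other minors involving $u'$ are units, because $\bar v_{u'}$ is a generic point of $\ell_{D^*}$. This realizes $p$.

\emph{Case 3: $\sigma_a>0$ for some $a\notin D^*$.} If $s=0$, then $\sigma$ vanishes on $D^*$, and so $\alpha_{D^*}=0$. Add a small $\varepsilon>0$ to $\alpha_D$ for each critical pair $D\ne D^*$. This preserves (R1) and (R2). It also preserves (R3): if $s>0$ these $\alpha_D$ were already positive, and if $s=0$ we still have $\alpha_{D^*}=0$. Since $\Gr(3,8)$ is closed, it suffices to realize the perturbed vectors. So we may assume that $D^*$ is the only critical pair.

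Take $\lambda=\lambda_{D^*}+t^\delta$, which gives (ii). If $s>0$, then $\lambda$ is a unit and (i) holds as well. Let $s=0$. Then $\bar v_{u'}$ is the point where $\ell_{D^*}$ meets the line through $\bar v_u$ and $\bar v_a$. It differs from the two points of $D^*$, since $\sigma$ vanishes there. Thus (i) holds whenever $y$ or $z$ lies in $D^*$. Let $D_0$ be the pair containing $a$, and let $D_1=\{c,c'\}$ be the third pair.

If $\alpha_{D_0}>0$, then $\bar v_{u'}=\ell_{D^*}\cap\ell_{D_0}$, which differs from the two points of $D_0$. So (i) also holds whenever $y$ or $z$ lies in $D_0$, and this covers all separated $y,z$.

If $\alpha_{D_0}=0$, then we may choose at the outset
\[
v_u=\gamma v_c+v_{c'}+\gamma't^{\alpha_{D_1}}v_a
\]
with $\gamma,\gamma'\in\C$ generic. This still realizes $p$ away from $u'$, because $\alpha_{D_0}=\alpha_{D^*}=0$. The line through $\bar v_u$ and $\bar v_a$ is now a generic line through $\bar v_a$. Hence $\bar v_{u'}$ is a generic point of $\ell_{D^*}$, and (i) follows.
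\end{proof}

\end{document}
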